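\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp rates of convergence to free waves]
{Sharp rates of convergence to free waves outside an arbitrary obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast a wave outside a smooth Dirichlet obstacle approaches its free asymptotic wave. Katayama and Kubo obtained an exponential rate for non-trapping obstacles in odd dimensions. We show that, for every obstacle and in every dimension $n\ge2$, the error is bounded above and below by the local energy norm, up to a fixed shift of time and an explicit remainder. The data need not be smooth or compactly supported. For non-trapping obstacles we deduce that the optimal exponent in odd dimensions is the resonance gap. In even dimensions we find the exact leading term of the error, of order $t^{1-n}$ for $n\ge4$ and $t^{-1}(\log t)^{-3/2}$ for $n=2$, and the leading term of the scattering data at infinity.
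\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $B_r=\{x\in\R^n;\,|x|<r\}$. Let $\Ob\subset B_1$ be a nonempty open set with smooth boundary such that $\Omega=\R^n\setminus\overline\Ob$ is connected. We study the large time behavior of the solution of
\begin{equation}\label{eq}
(\pa_t^2-\Delta)u=0\ \text{ in }\R\times\Omega,\qquad
u|_{\R\times\pa\Omega}=0,\qquad (u,\pa_tu)|_{t=0}=f=(f_0,f_1).
\end{equation}
Functions on $\Omega$ are extended by zero, and $\vec u$ stands for $(u,\pa_tu)$. For $g=(g_0,g_1)$ and $Y\subset\R^n$ we put
$$
\|g\|_Y^2=\int_Y\bigl(|\nabla g_0|^2+|g_1|^2\bigr)dx,\qquad \|g\|=\|g\|_{\R^n}.
$$
Let $\E_0$ and $\E$ be the completions of $C_0^\infty(\R^n)^2$ and $C_0^\infty(\Omega)^2$ in this norm. Then $\E$ consists of the elements of $\E_0$ that vanish in $\Ob$. When $n=2$, the first component of $g\in\E_0$ is defined modulo constants, and for $g\in\E$ we take the representative that vanishes in $\Ob$. Let $U(t)=e^{itA}$ be the unitary group on $\E$ defined by \eqref{eq}, and let $U_0(t)=e^{itA_0}$ be the free wave group on $\E_0$.

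It is classical \cite{LP,LP72,Wi} that the local energy of every finite energy wave tends to zero, and that the scattering data
$$
f_+=Wf=\lim_{t\to\infty}U_0(-t)U(t)f
$$
exist for all $f\in\E$. The map $W:\E\to\E_0$ is an isometry with $WU(t)=U_0(t)W$. Our subject is the size of the error
$$
\vec w(t)=U(t)f-U_0(t)f_+=(I-W)U(t)f.
$$

Let $\Hi^k=H^{k+1}\times H^k$ and $\jb x=(1+|x|^2)^{1/2}$. For $a>1$, let $X_a^\infty$ be the set of $f\in C^\infty(\overline\Omega)^2$ that vanish for $|x|>a$ and satisfy $\Delta^jf_0=\Delta^jf_1=0$ on $\pa\Omega$ for all $j\ge0$. Katayama and Kubo \cite[Theorem 1.1]{KK} proved that, if $n\ge3$ is odd and $\Ob$ is non-trapping, there is some $\mu=\mu(a)>0$ such that
\begin{align}
\|e^{\mu\jb x}\vec w(t)\|_{\Hi^k(\Omega)}&\le Ce^{-\mu t}\|f\|_{\Hi^k(\Omega)},\label{KK1}\\
\|e^{2\mu\jb x}f_+\|_{W^{k+1,\infty}\times W^{k,\infty}}&\le C\|f\|_{\Hi^{k+[n/2]+1}(\Omega)}\label{KK2}
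\end{align}
for $f\in X_a^\infty$, $t\ge0$ and $k\ge0$. Their proof iterates a decomposition which needs both the Huygens principle and the exponential decay of the local energy.

We know of no other result on the rate of this convergence, but much is known about the local energy norm. For non-trapping obstacles in even dimensions it is $O(t^{1-n})$ if $n\ge4$ and $O(t^{-1}(\log t)^{-2})$ if $n=2$ \cite{Va,Me,Ra79}. Several convex obstacles were treated by Ikawa \cite{Ik}, Vacossin \cite{Vac} and Christiansen--Datchev--Yang \cite{CDY}. For arbitrary obstacles Burq \cite{Bu} proved logarithmic decay; see also \cite{CDMY}. Duhamel's formula bounds $\|\vec w(t)\|$ in terms of the integral of the local energy norm over $(t,\infty)$. In even dimensions this gives only $t^{2-n}$ and $1/\log t$, and with logarithmic decay it gives nothing. We shall see that no integration in time is needed.

To state the results, we put
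$$
D(t)=\|\vec w(t)\|,\qquad D(t,r)=\|\vec w(t)\|_{\{|x|>r\}},\qquad e_b(t)=\|U(t)f\|_{B_b}.
$$
Thus $D(t,1)\le\|\vec w(t)\|_\Omega\le D(t)$, while $D(0,r)$ measures the spatial decay of $f_+-f$. For $\sigma>0$, let $\E^\sigma$ be the completion of $C_0^\infty(\Omega)^2$ in the norm $\|f\|_\sigma=\|\jb x^\sigma(\nabla f_0,f_1)\|_{L^2}$. For even $n$ we define
\begin{align*}
&\alpha(t)=\rho(t)=(2+t)^{1-n}&&(n\ge4),\\
&\alpha(t)=\frac1{(2+t)(\log(2+t))^{2}},\quad \rho(t)=\frac1{(2+t)(\log(2+t))^{3/2}}&&(n=2),
\end{align*}
and $\rho_\sigma(t)=\rho(t)+(1+t)^{-\sigma}$. Let $h$ be the harmonic function in $\Omega$ which vanishes on $\pa\Omega$ and satisfies, as $|x|\to\infty$, $h\to1$ if $n\ge4$ and $h=\log|x|+O(1)$ if $n=2$. We set
$$
m(f)=\int_\Omega f_1h\,dx.
$$
All constants may depend on $n$ and $\Ob$. Our main result makes no assumption on trapping.

\begin{theorem}\label{main}
Let $t\ge0$, $r\ge1$ and $b\ge2$. For all $f\in\E$ we have
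\begin{equation}\label{shift}
D(t,r)\le D(t+r-1).
\end{equation}

{\rm(i)} If $n$ is odd, then for all $f\in\E$
\begin{align}
D(t)&\le2e_5(t)+2\|f\|_{\{|x|>t+1\}},\label{oddup}\\
\sup_{s\ge t+r+b}e_b(s)&\le D(t,r)+\|f\|_{\{|x|>t+r\}}.\label{oddlow}
\end{align}

{\rm(ii)} If $n$ is even, there is $R>0$, depending only on $\Ob$, such that for all $\sigma>0$ and $f\in\E^\sigma$
\begin{align}
D(t)&\le Ce_R(t)+C\rho_\sigma(t)\|f\|_\sigma,\label{evenup}\\
\sup_{s\ge t+r+b+R}e_b(s)&\le D(t,r)+C\rho_\sigma(t+r)\|f\|_\sigma,\label{evenlow}
\end{align}
where $C=C(\sigma,b)$. Moreover, there is $c>0$ such that every compactly supported $f\in\E$ satisfies
\begin{equation}\label{floor}
\liminf_{t\to\infty}D(t,1)/\rho(t)\ge c\,|m(f)|.
\end{equation}
\end{theorem}

For compactly supported $f$ and large $t$, the theorem says that
$$
e_b(t+b+1)\le\|\vec w(t)\|_\Omega\le2e_5(t)
$$
if $n$ is odd, and that
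$$
C_f^{-1}\bigl(e_b(t+b+R+1)+\rho(t)\bigr)\le\|\vec w(t)\|_\Omega\le C_f\bigl(e_R(t)+\rho(t)\bigr)
$$
if $n$ is even and $m(f)\ne0$. So upper and lower bounds for the local energy pass to the error and to the scattering data. For example, Burq's bound $e_b(t)\le C(\log(2+t))^{-k}\|f\|_{\Hi^k(\Omega)}$ gives
$$
D(t)\le\frac{C\|f\|_{\Hi^k(\Omega)}}{(\log(2+t))^{k}},\qquad
D(t,r)\le\frac{C\|f\|_{\Hi^k(\Omega)}}{(\log(2+t+r))^{k}}\qquad(f\in X_a^\infty)
$$
for every obstacle and every $n\ge2$. This rate is optimal for each obstacle for which Burq's rate is optimal.

We turn to non-trapping obstacles, in the sense of \cite{Me}. Let $\Res(\lambda)$ be the meromorphic continuation of the Dirichlet resolvent $(-\Delta-\lambda^2)^{-1}$ from $\im\lambda>0$. For odd $n$ it has poles \cite{LP69,Be}. Let $\gamma>0$ be their least distance from the real axis, and let $d$ be the largest order of a pole on the line $\im\lambda=-\gamma$. Put $\phi(t)=(1+t)^{d-1}e^{-\gamma t}$.

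\begin{theorem}\label{odd}
Let $n$ be odd and let $\Ob$ be non-trapping. For $f\in X_a^\infty$, $k\ge0$ and $t,r\ge0$ we have
\begin{equation}\label{sharpodd}
\|\vec w(t)\|_{\Hi^k(\Omega\cap\{|x|>r\})}\le C(k,a)\,\phi(t+r)\|f\|_{\Hi^k(\Omega)}.
\end{equation}
There are $f\in X_a^\infty$ and $c>0$ with $D(t,r)\ge c\,\phi(t+r)$ for all $t\ge0$, $r\ge1$. Consequently \eqref{KK1} holds if and only if $\mu<\gamma$, while \eqref{KK2} holds for $2\mu<\gamma$ and fails for $2\mu>\gamma$. For $f\in\E^\sigma$, $\sigma>0$, we have $D(t)\le C(1+t)^{-\sigma}\|f\|_\sigma$.
\end{theorem}

In particular the range of $\mu$ does not depend on $a$. For star-shaped obstacles Ralston \cite{Ra78} proved $\gamma\ge1$, with equality for the unit ball when $n=3$ or $5$ (see \cite{HZ}). Hence \eqref{KK1} holds for such obstacles with every $\mu<1$.

For even $n$ we put
$$
c_n=(-1)^{n/2-1}(2\pi)^{-n}(n-2)!\,|S^{n-1}|,\qquad \mathfrak c=\int_{|x|=2}\pa_rh\,dS.
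$$
Thus $\mathfrak c=2\pi$ if $n=2$, and $\mathfrak c=\|\nabla h\|_{L^2}^2$ is the capacity of $\Ob$ if $n\ge4$.

\begin{theorem}\label{even}
Let $n$ be even and let $\Ob$ be non-trapping.

{\rm(i)} For $\sigma>0$ and $f\in\E^\sigma$ we have $D(t)\le C\rho_\sigma(t)\|f\|_\sigma$. If $\sigma>n-1$, then
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{D(t)}{\rho(t)}=\lim_{t\to\infty}\frac{\|\vec w(t)\|_\Omega}{\rho(t)}=|c_n|\sqrt{\mathfrak c}\,|m(f)|.
\end{equation}

{\rm(ii)} Let $f\in X_a^\infty$. With a suitable choice of the additive constant when $n=2$, we have for $t\ge0$ and $x\in\Omega$
\begin{equation}\label{point}
|\pa_t^j\pa_x^\beta w(t,x)|\le C(f,j,\beta)\jb x^{2-n-|\beta|}(1+t+|x|)^{-j}\alpha(t+|x|),
\end{equation}
with an additional factor $\log(2+t/\jb x)$ if $n=2$ and $\beta=0$. There are nonzero constants $b_{n,0}$, $b_{n,1}$, depending only on $n$, such that $f_+=(f_{+,0},f_{+,1})$ satisfies
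\begin{equation}\label{tail}
\lim_{|x|\to\infty}\frac{|x|^{n-2+j}f_{+,j}(x)}{\alpha(|x|)}=b_{n,j}\,\mathfrak c\,m(f),\qquad j=0,1.
\end{equation}
\end{theorem}

In the plane, for instance, if $m(f)\ne0$ then
$$
D(t)\sim\frac{|m(f)|}{\sqrt{2\pi}\,t(\log t)^{3/2}},\qquad f_{+,0}(x)\sim\frac{m(f)}{4|x|(\log|x|)^2}.
$$
Here $e_R(t)=o(D(t))$, so the term $\rho$ cannot be removed from \eqref{evenup}. The power $t^{-\sigma}$ in Theorems \ref{odd} and \ref{even} is also optimal. Indeed, take $g\in C_0^\infty(\Omega)^2$ with $Wg\ne g$, and $f=U(-t)g$. Then $D(t)=\|g-Wg\|$ and $\|f\|_\sigma\le C(1+t)^\sigma$.

Odd dimensions are treated in Section \ref{Sodd}. The argument there is short, and rests on the operator $U(2)-U_0(2)$ of Lax, Morawetz and Phillips \cite{LMP,LP}. The main work is in even dimensions, where trapped waves may radiate for a very long time and the Huygens principle fails. In Section \ref{Shigh} we construct a filter whose support in time is fixed and which removes the frequencies below $\ve\log t$. Since the fundamental solution is analytic inside the light cone, this filter restores the Huygens principle up to a negative power of $t$. The remaining frequencies are treated in Section \ref{Slow}. The splitting at frequency $\ve\log t$ and the contour used there follow Burq \cite{Bu}. The local asymptotics at low frequency are of a known type \cite{Va,CD,CDY}, but we need them with control of the support of the data. Sections \ref{Smain} and \ref{Seven} complete the proofs.

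\section{Preliminaries}

We fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ near $\overline{B_1}$. We say that $f$ is supported in $B_a$ if it vanishes for $|x|>a$. Since $\Ob\neq\emptyset$, the Poincar\'e inequality gives $\|g_0\|_{L^2(B_b)}\le C_b\|g\|_{B_b}$ for $g\in\E$ and $b\ge1$.

Put $M(t)=U(t)-U_0(t):\E\to\E_0$. By the finite speed of propagation, $M(t)g$ has no energy in $|x|>1+|t|$, and $M(t)g=0$ if $g$ vanishes in $B_{1+|t|}$. The energy inequality in cones then gives
\begin{equation}\label{M}
\|M(t)g\|\le2\|g\|_{B_{1+2|t|}}.
\end{equation}
The identity $\vec w(t)=U_0(-s)\vec w(t+s)+M(-s)U(t+s)f$, with $s=r-1$, proves \eqref{shift}. We shall also use the telescoping sum
\begin{equation}\label{tele}
M(t)=\sum_{j=1}^JU_0(t-j\tau)M(\tau)U((j-1)\tau),\qquad\tau=t/J.
\end{equation}

Let $\iota:\E_0\to L^2(\R^n)^{n+1}$ be the isometry $\iota g=(\nabla g_0,g_1)$, and put $\Pi_a=\iota^*1_{B_a}\iota$. Since $\iota^*\iota=I$, we have
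\begin{equation}\label{Pi}
\|g-\Pi_ag\|\le\|g\|_{\{|x|>a\}}.
\end{equation}

\begin{lemma}\label{kernel}
There is a matrix valued function $K(s,x)$, defined for $s>|x|$, such that
$$
(\iota U_0(s)\Pi_ag)(x)=\int_{B_a}K(s,x-y)\,\iota g(y)\,dy\qquad(x\in B_b,\ s>a+b).
$$
If $n$ is odd, then $K=0$. If $n$ is even, then $K(\cdot,x)$ is holomorphic in $\re s>|x|$, and $|K(s,x)|\le C(\re s-|x|)^{-n}$.
\end{lemma}

\begin{proof}
Write $1_{B_a}\iota g=(\psi',\psi'')$, where $\psi''$ is the last component, and let $v$ be the free wave with data $\Pi_ag$. Then $\pa_sv(0)=\psi''$ and $\pa_s^2v(0)=\dv\psi'$. Hence $\pa_sv=\pa_sE*\psi''+E*\dv\psi'$, where $E$ is the forward fundamental solution. The local energy of $v$ tends to zero, so $\nabla v(s)=-\int_s^\infty\nabla\pa_sv$ in $B_b$. Thus the entries of $K$ are $\pa_sE$, $\pa_jE$ and $-\int_s^\infty\pa_j\pa_lE$. Inside the cone, $E$ vanishes for odd $n$, and is a constant multiple of $(s-|x|)^{(1-n)/2}(s+|x|)^{(1-n)/2}$ for even $n$. The bound follows because $|s|$, $|x|$ and $|s-|x||$ are at most $|s+|x||$ when $\re s>0$.
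\end{proof}

If $v$ is a free wave of finite energy, Duhamel's formula gives
\begin{equation}\label{Duh}
U(t)(1-\chi)\vec v(0)=(1-\chi)\vec v(t)-\int_0^tU(t-\tau)\bigl(0,[\Delta,\chi]v(\tau)\bigr)d\tau.
\end{equation}
The next lemma says that a free wave which nearly misses the obstacle is nearly fixed by $W$.

\begin{lemma}\label{out}
Let $z\in\E_0$.

{\rm(i)} If $n\ge3$ and $\|U_0(s)z\|_{B_1}=0$ for all $s\ge0$, then $z\in\E$ and $Wz=z$.

{\rm(ii)} If $\|U_0(s)z\|_{B_2}\le\ve(1+s)^{-3}$ for all $s\ge0$, there is $z'\in\E$ such that $\|z-z'\|+\|z-Wz'\|\le C\ve$.
\end{lemma}

\begin{proof}
Let $\vec v(s)=U_0(s)z$. It tends weakly to zero in $\E_0$. So, if $n\ge3$, the mean of $v(s)$ over a fixed ball tends to zero. In case (i), $v$ is constant in $[0,\infty)\times B_1$, and hence zero there. Therefore $z\in\E$ and $U(s)z=U_0(s)z$ for $s\ge0$.

In case (ii), the derivative of the mean of $v(s)$ over $B_2$ is $O(\ve(1+s)^{-3})$, so this mean has a limit. The limit is zero if $n\ge3$, and we make it zero by the choice of the additive constant if $n=2$. Thus $\|v(s)\|_{H^1(B_2)}\le C\ve(1+s)^{-2}$. For $z'=(1-\chi)\vec v(0)$, \eqref{Duh} gives $\|U(s)z'-U_0(s)z\|\le C\ve$ for all $s\ge0$. Take $s=0$, and let $s\to\infty$.
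\end{proof}

For even $n$, put $\kappa(a)=a^{n/2}$ if $n\ge4$, and $\kappa(a)=a\log a$ if $n=2$.

\begin{lemma}\label{dyadic}
Let $\sigma>0$, $f\in\E^\sigma$ and $t\ge16$. Then $f=f'+\sum_af^a$, where $a$ runs over the powers of $2$ in $[4,t/4]$, $f^a\in\E$ is supported in $B_a$, and $\|f'\|\le Ct^{-\sigma}\|f\|_\sigma$. If $n$ is even, then
$$
\rho(t)\sum_a\kappa(a)\|f^a\|\le C\rho_\sigma(t)\|f\|_\sigma.
$$
\end{lemma}

\begin{proof}
Since $\dv(x\jb x^{2\sigma-2})\ge c\jb x^{2\sigma-2}$, integration by parts gives $\|\jb x^{\sigma-1}f_0\|_{L^2}\le C\|f\|_\sigma$. A smooth dyadic partition of unity therefore yields the decomposition, with $\sum_aa^{2\sigma}\|f^a\|^2\le C\|f\|_\sigma^2$. The quantity $(\sum_a\kappa(a)^2a^{-2\sigma})^{1/2}$ is bounded if $\sigma>n/2$. Otherwise it is at most $Ct^{n/2-\sigma}(\log t)^{3/2}\le Ct^{-\sigma}/\rho(t)$. The Schwarz inequality finishes the proof.
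\end{proof}

Finally we list the known results that we use. We regard $\Res(\lambda)$ as a map $L^2(\Omega\cap B_b)\to H^1(\Omega\cap B_b)$ for fixed $b>1$. It is meromorphic on $\mathbf C$ for odd $n$, and on the logarithmic cover of $\mathbf C\setminus\{0\}$ for even $n$. It has no poles on $(0,\infty)$. Part (i) below is due to Burq \cite{Bu}. For the rest see \cite{Va,Me,MS,Ra79}, and also \cite{LP} and \cite[Chapter 4]{DZ}.

\begin{lemma}\label{known}
{\rm(i)} For every obstacle there is $C>0$ such that $\Res(\lambda)$ is holomorphic, with norm at most $Ce^{C|\lambda|}$, for $\re\lambda\ge1$ and $|\im\lambda|\le C^{-1}e^{-C\re\lambda}$.

{\rm(ii)} Let $\Ob$ be non-trapping and let $n$ be even. Then $\Res(\lambda)$ is holomorphic and bounded in some half strip $\re\lambda\ge1$, $|\im\lambda|\le c$. For $f\in\E$ supported in $B_a$ we have $e_b(t)\le C(a,b)\alpha(t)\|f\|$.

{\rm(iii)} Let $\Ob$ be non-trapping and let $n$ be odd. Then the poles lie in $\im\lambda<0$, and each horizontal strip contains finitely many of them. Let $\lambda_j$ be the poles on $\im\lambda=-\gamma$, with orders $d_j$ and leading Laurent coefficients $\Res_j$. There are $\gamma'>\gamma$ and bounded operators $Q_{j,l}$ such that, for $f\in\E$ supported in $B_a$,
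$$
\Bigl\|U(t)f-\sum_j\sum_{l<d_j}t^le^{-i\lambda_jt}Q_{j,l}f\Bigr\|_{B_b}\le C(a,b)e^{-\gamma't}\|f\|.
$$
The first component of $Q_{j,d_j-1}(0,f_1)$ is a nonzero constant times $\Res_jf_1$.
\end{lemma}

\section{Proof of Theorem \ref{main} (i) and Theorem \ref{odd}}\label{Sodd}

In this section $n$ is odd.

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Fix $t\ge0$ and $r\ge1$, and put
$$
g=U(t)f,\qquad y=U_0(t)\Pi_{t+r}f+M(t)f.
$$
By \eqref{Pi}, $\|g-y\|\le\|f\|_{\{|x|>t+r\}}$. We insert \eqref{tele} in the definition of $y$, note that $M(\tau)=\Pi_{1+\tau}M(\tau)$, and apply Lemma \ref{kernel} to each term. Letting $J\to\infty$, we find for any $b\ge1$ that
\begin{equation}\label{lac}
\|U_0(s)y\|_{B_b}=0\qquad(s\ge r+b).
\end{equation}

First let $r=b=1$. By Lemma \ref{out} (i), $z=U_0(2)y$ belongs to $\E$ and is fixed by $W$. Hence
$$
\|Wg-y\|=\|W(U(2)g-z)\|=\|U(2)g-U_0(2)y\|.
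$$
Replacing $y$ by $g$ at both ends, we obtain
$$
\bigl|D(t)-\|M(2)U(t)f\|\bigr|\le2\|f\|_{\{|x|>t+1\}}.
$$
Together with \eqref{M} this proves \eqref{oddup}.

Next let $s\ge r+b$ and $z=U_0(s)(y-\Pi_r\vec w(t))$. By \eqref{lac} and Lemma \ref{kernel}, $\|U_0(s')z\|_{B_b}=0$ for all $s'\ge0$, so again $z\in\E$ and $Wz=z$. Since $Wg=g-\vec w(t)$, we get
$$
e_b(t+s)\le\|U(s)g-z\|=\|U_0(s)Wg-z\|=\|g-y-(I-\Pi_r)\vec w(t)\|.
$$
Now \eqref{oddlow} follows from \eqref{Pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Lemma \ref{known} (iii), $e_b(t)\le C\phi(t)\|f\|$ for data supported in $B_a$. Let $f\in X_a^\infty$ and $j\le k$. Then $\pa_t^ju$ is a solution whose data are supported in $B_a$ and have norm at most $C\|f\|_{\Hi^k(\Omega)}$. The corresponding error is $\pa_t^j\vec w$. So \eqref{shift} and \eqref{oddup} give
$$
\|\pa_t^j\vec w(t)\|_{\{|x|>r\}}\le C\phi(t+r)\|f\|_{\Hi^k(\Omega)}\qquad(t,r\ge0).
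$$
Since $D(t)\to0$ and $n\ge3$, we have $w(t)=-\int_t^\infty\pa_tw$. Thus $\|w(t)\|_{L^2(|x|>r)}$ obeys the same bound. For $r\ge2$, \eqref{sharpodd} now follows from interior elliptic estimates for $\Delta w=\pa_t^2w$ in $|x|>r-1$. In $\Omega\cap B_2$ we estimate $u$ and the free wave $u_+=u-w$ separately. Their time derivatives are already controlled in $B_3$. We apply elliptic estimates up to the boundary to $\Delta u=\pa_t^2u$, and interior estimates in $B_3$ to $\Delta u_+=\pa_t^2u_+$. This proves \eqref{sharpodd}, and also bounds $f_+$ in $\Hi^k(B_2)$. Summation over unit shells gives \eqref{KK1} for $\mu<\gamma$. The Sobolev inequality at $t=0$ gives \eqref{KK2} for $2\mu<\gamma$.

For the lower bound, choose $j$ with $d_j=d$. The kernel of $\Res_j$ solves the Helmholtz equation in each variable, so it is real analytic in the connected set $\Omega\times\Omega$. Hence there is $f_1\in C_0^\infty(\Omega\cap B_a)$ such that $\Res_jf_1$ does not vanish identically in $\Omega\cap B_2$. For $f=(0,f_1)$ we have
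$$
U(t)f/\phi(t)=\mathcal T(t)+o(1)
$$
in the norm $\|\cdot\|_{B_2}$, where $\mathcal T$ is a nonzero finite sum of exponentials with real frequencies. The mean of $\|\mathcal T\|_{B_2}^2$ over any sufficiently long interval of fixed length is bounded below. Therefore $\sup_{s'\ge s}e_2(s')\ge c\,\phi(s)$ for $s\ge0$, and \eqref{oddlow} gives $D(t,r)\ge c\,\phi(t+r)$ when $t+r\ge a$. The remaining values of $(t,r)$ are covered because $D(t,r)$ decreases in $r$. For this $f$ the left side of \eqref{KK1} is infinite if $\mu\ge\gamma$, and that of \eqref{KK2} is infinite if $2\mu>\gamma$.

Finally, let $t$ be large and let $f\in\E$ be supported in $B_{t/4}$. The free wave $v$ with data $f$ vanishes in $B_5$ after the time $t/4+5$, and $\|v\|_{H^1(B_2)}\le C\|f\|$ at all times. Writing $f=\chi f+(1-\chi)f$ and using \eqref{Duh}, we get $e_5(t)\le Ce^{-\gamma t/2}\|f\|$. The last assertion follows from this, \eqref{oddup} and Lemma \ref{dyadic}.
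\end{proof}

\section{A Huygens principle for high frequencies}\label{Shigh}

From now on $n$ is even. Let $L\ge1$, let $N$ be a positive integer, and put $\Lambda=4\pi N/L$. Later $L$ will be fixed and $N$ will be of size $\log t$. Constants may depend on $L$, but never on $N$. Define
$$
\zeta(\lambda)=\Bigl(\frac{\sin(\pi\lambda/\Lambda)}{\pi\lambda/\Lambda}\Bigr)^2,\qquad
p=\sum_{j=N}^{2N}\binom{2N}j\zeta^j(1-\zeta)^{2N-j}.
$$
This combines the repeated convolutions of Ehrenpreis with the Bernstein polynomial of a step function.

\begin{lemma}\label{filter}
The function $p$ is even and entire, and has the following properties.

{\rm(i)} $p(\lambda)=\int_{-L}^L\theta(\tau)e^{i\tau\lambda}d\tau$ with $\|\theta\|_{L^1}\le9^N$.

{\rm(ii)} $1-p$ vanishes at $0$, and $p$ vanishes at $\Lambda$, to order at least $2N$.

{\rm(iii)} On $\R$ we have $0\le p\le1$, and $p(\lambda)\le2^{-N}$ for $|\lambda|\ge\Lambda$. On $\mathbf C$ we have $|p(\lambda)|\le e^{L|\im\lambda|}$.
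\end{lemma}

\begin{proof}
The function $\zeta$ is the Fourier transform of a probability density on $[-L/2N,L/2N]$. This gives (i), because $\sum_j\binom{2N}j2^{2N-j}\le9^N$. The sum defining $p$ is divisible by $\zeta^N$, and the complementary sum $1-p$ is divisible by $(1-\zeta)^{N+1}$. This gives (ii). On $\R$ we have $0\le\zeta\le1$, so $0\le p\le1$ and $p\le(4\zeta)^N$. Also $\zeta\le\pi^{-2}$ for $|\lambda|\ge\Lambda$. The last bound is the Phragm\'en--Lindel\"of theorem.
\end{proof}

Put $P=I-p(A)$ and $P_0=I-p(A_0)$. These are contractions, and $WP=P_0W$.

\begin{lemma}\label{Huy}
If $\delta=s-a-b\ge12L$, then for all $g\in\E_0$
$$
\|P_0U_0(s)\Pi_ag\|_{B_b}\le C(ab)^{n/2}4^{-N}\delta^{-3}\|g\|.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{kernel} it suffices to bound
\begin{equation}\label{Kdiff}
K(s,x)-\int_{-L}^L\theta(\tau)K(s+\tau,x)\,d\tau
\end{equation}
by $C4^{-N}\delta^{-3}$ for $|x|<a+b$. The function $\tau\mapsto K(s+\tau,x)$ is holomorphic and $O(\delta^{-n})$ for $|\tau|\le\delta/2$. By Cauchy's estimates it differs on $[-L,L]$ from its Taylor polynomial of degree $2N-1$ by at most $C\delta^{-n}(2L/\delta)^{2N}$. By Lemma \ref{filter} (ii), the polynomial contributes nothing to \eqref{Kdiff}. So \eqref{Kdiff} is bounded by $C\delta^{-n}(6L/\delta)^{2N}\le C4^{-N}\delta^{-n-2}$.
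\end{proof}

We set $T=12L+4$ and $R=T+L+2$.

\begin{proposition}\label{high}
Let $f\in\E$ be supported in $B_a$, $a\ge1$. If $t\ge a$, then
\begin{equation}\label{highup}
\|(I-W)PU(t)f\|\le Ce_R(t)+Ct^{n/2}4^{-N}\|f\|.
\end{equation}
If $t\ge0$, $r\ge1$, $t+r\ge a$, $b\ge2$ and $s\ge r+b+T$, then
\begin{equation}\label{highlow}
\|PU(t+s)f\|_{B_b}\le D(t,r)+C_b(t+r)^{n/2}4^{-N}\|f\|.
\end{equation}
The constants do not depend on $a$.
\end{proposition}

\begin{proof}
Let $g=U(t)f=U_0(t)\Pi_af+M(t)f$. We use \eqref{tele} with $J=[t]+1$, so that $M(\tau)=\Pi_2M(\tau)$, and apply Lemma \ref{Huy} to each term. If $s\ge b+2+12L$ and $s+t\ge a+b+12L$, this gives
\begin{equation}\label{almost}
\|U_0(s')P_0U_0(s)g\|_{B_b}\le C_b(a^{n/2}+t)4^{-N}(1+s')^{-3}\|f\|\qquad(s'\ge0).
\end{equation}

To prove \eqref{highup}, consider
$$
M_P(s)=U(s)P-U_0(s)P_0=M(s)-\int_{-L}^L\theta(\tau)M(s+\tau)\,d\tau.
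$$
The first expression shows that $\|M_P(s)\|\le2$. The second shows that, for $0\le s\le T$, this operator annihilates the data which vanish in $B_{R-1}$. Cutting $g$ off and using the Poincar\'e inequality, we get $\|M_P(s)g\|\le Ce_R(t)$ for such $s$. Note that the large $L^1$ norm of $\theta$ does not enter here.

By \eqref{almost}, Lemma \ref{out} (ii) applies to $z=P_0U_0(T)g$ with $\ve=Ct^{n/2}4^{-N}\|f\|$. With $z'$ from that lemma we write
$$
U_0(T)(I-W)Pg=U_0(T)M_P(0)g+(z-Wz')-W\bigl(U(T)Pg-z'\bigr).
$$
Since $U(T)Pg-z'=M_P(T)g+z-z'$, we obtain \eqref{highup}.

To prove \eqref{highlow}, put $z=P_0U_0(s)(g-\Pi_r\vec w(t))$. By \eqref{almost}, Lemma \ref{Huy} and $\|\vec w(t)\|\le2\|f\|$, we have
$$
\|U_0(s')z\|_{B_b}\le\ve(1+s')^{-3},\qquad\ve=C_b(t+r)^{n/2}4^{-N}\|f\|.
$$
Take $z'$ from Lemma \ref{out} (ii), so that $\|z'\|_{B_b}\le C\ve$. Since
$$
WPU(s)g=z-P_0U_0(s)(I-\Pi_r)\vec w(t),
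$$
we conclude that $\|PU(s)g-z'\|=\|WPU(s)g-Wz'\|\le D(t,r)+C\ve$.
\end{proof}

\section{The low frequency part}\label{Slow}

For $\lambda>0$ and $\omega\in S^{n-1}$, the distorted plane wave is
\begin{equation}\label{Phi}
\Phi(\lambda,\omega)=(1-\chi)e^{i\lambda\omega\cdot x}-\Res(\lambda)[\Delta,\chi]e^{i\lambda\omega\cdot x}.
\end{equation}
We put $\ell(\lambda)=\nu(\lambda)=1$ if $n\ge4$. If $n=2$, we put $\ell(\lambda)=1/\log(2+|\lambda|^{-1})$ and $\nu(\lambda)=-1/\log\lambda$.

\begin{lemma}\label{plane}
There is $C_0\ge2$, depending only on $\Ob$, such that $\Phi$ extends holomorphically in $\lambda$ to a neighborhood of
$$
\mathcal D=\bigl\{\lambda\ne0;\ |\im\lambda|\le\min(\re\lambda,\,e^{-C_0(1+\re\lambda)})\bigr\}.
$$
Uniformly in $\lambda\in\mathcal D$, $\omega$ and $a\ge3$, we have
\begin{equation}\label{Phibound}
\|\Phi\|_{H^1(B_a)}\le C\kappa(a)\ell(\lambda)e^{C_0|\lambda|+a|\im\lambda|}.
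\end{equation}
For $\lambda\in\mathcal D$ with $|\lambda|\le1/2$ we have
\begin{equation}\label{Phiasym}
\|\Phi-\nu(\lambda)h\|_{H^1(B_a)}\le C_a\,\ell(\lambda)/\log(1/|\lambda|).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_\lambda(x)=\frac i4(\lambda/2\pi|x|)^{n/2-1}H^{(1)}_{n/2-1}(\lambda|x|)$ be the outgoing fundamental solution. Let $S(\lambda):H^{-1/2}(\pa\Omega)\to H^1(B_a)$ be its single layer potential, and denote traces on $\pa\Omega$ by a superscript $\pa$. If $S^\pa(\lambda)$ is invertible, the uniqueness of outgoing solutions gives
$$
\Phi=e^{i\lambda\omega\cdot x}-S(\lambda)S^\pa(\lambda)^{-1}(e^{i\lambda\omega\cdot x})^\pa\quad\text{in }\Omega.
$$
We use this formula for small $\lambda$ with $|\arg\lambda|\le\pi/3$.

If $n\ge4$, then $S(\lambda)=S(0)+O(|\lambda|)$, and $S^\pa(0):H^{-1/2}\to H^{1/2}$ is invertible \cite[Chapter 8]{Mc}. So $\Phi=h+O(|\lambda|)$.

If $n=2$, let $S_0$ be the single layer potential with kernel $(2\pi)^{-1}\log(4/|x|)$. Then $S_0^\pa$ is positive and invertible, since $\Ob\subset B_1$ \cite[Chapter 8]{Mc}, and
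$$
S(\lambda)=S_0+\Theta\,1\otimes1+O(|\lambda|),\qquad\Theta=-(2\pi)^{-1}\log\lambda+\text{const}.
$$
Put $q=(S_0^\pa)^{-1}1$ and $Q=\int q\,dS>0$, so that $1-S_0q=Qh/2\pi$ in $\Omega$. The inverse of $S_0^\pa+\Theta\,1\otimes1$ is $(S_0^\pa)^{-1}-\Theta(1+\Theta Q)^{-1}q\otimes q$. It stays bounded as $\lambda\to0$, and it maps $1$ to $q/(1+\Theta Q)$. Hence $S^\pa(\lambda)$ is invertible for small $\lambda$, and
$$
\Phi=\frac{1-S_0q}{1+\Theta Q}+O(|\lambda\log\lambda|).
$$

This proves \eqref{Phiasym} near $0$. Away from $0$ we use \eqref{Phi}, Lemma \ref{known} (i) and the absence of positive poles. For large $C_0$ we obtain the continuation to $\mathcal D$, and the bound $\|\Phi\|_{H^1(B_4)}\le C\ell(\lambda)e^{C|\lambda|}$.

For $|x|\ge3$ we use the representation
$$
\Phi=e^{i\lambda\omega\cdot x}+G_\lambda*[\Delta,\chi]\Phi.
$$
If $n\ge4$, or if $n=2$ and $|\lambda||x|\ge1$, the standard bounds for Hankel functions give $|\Phi|+|\nabla\Phi|\le Ce^{C|\lambda|+|x||\im\lambda|}$. In the second case we also have $\ell(\lambda)\log|x|\ge c>0$. If $n=2$ and $|\lambda||x|\le1$, they give $|\nabla\Phi|\le C(|\lambda|+\ell(\lambda)/|x|)$. Moreover $\Phi=O(\ell(\lambda))$ on $|x|=3$, by interior regularity. Integrating along rays, we get
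$$
|\Phi|\le C\bigl(|\lambda||x|+\ell(\lambda)\log|x|\bigr)\le C\ell(\lambda)\log|x|,
$$
because $r/\log r$ increases for $r\ge3$. These bounds prove \eqref{Phibound}, after increasing $C_0$.
\end{proof}

Let $p^\flat=p\,1_{[-\Lambda,\Lambda]}$, and let $u^\flat$ be the solution of \eqref{eq} with data $p^\flat(A)f$.

\begin{lemma}\label{low}
There is $C_1$, depending only on $\Ob$ and not on $L$, with the following property. Let $N\ge n+4$ and $\Lambda\ge1$, and let $f\in\E$ be supported in $B_a$, $a\ge3$. Then for $\tau\ge2a$ and $j\le2$
\begin{align}
\|\pa_\tau^ju^\flat(\tau)\|_{H^1(B_b)}&\le C_b\,\kappa(a)\tau^{-j}\Bigl(\alpha(\tau)+\frac{e^{C_1\Lambda}}{\tau^{n+1}}\Bigr)\|f\|,\label{low1}\\
\|\pa_\tau^j(u^\flat-c_nm(f)\alpha h)(\tau)\|_{H^1(B_b)}&\le C_{a,b}\,\tau^{-j}\Bigl(\frac{\alpha(\tau)}{\log\tau}+\frac{e^{C_1\Lambda}}{\tau^{n+1}}\Bigr)\|f\|.\label{low2}
\end{align}
\end{lemma}

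\begin{proof}
The eigenfunction expansion \cite{Wi} gives
\begin{gather*}
\pa_\tau^ju^\flat(\tau)=\sum_\pm\int_0^\Lambda(\pm i\lambda)^je^{\pm i\tau\lambda}p(\lambda)\Psi_\pm(\lambda)\,d\lambda,\\
\Psi_\pm(\lambda)=\frac{\lambda^{n-2}}{2(2\pi)^n}\int_{S^{n-1}}\Phi(\lambda,\omega)\Bigl(\int_\Omega(\lambda f_0\mp if_1)\overline{\Phi(\bar\lambda,\omega)}\,dx\Bigr)d\omega.
\end{gather*}
Let $\eta=e^{-C_0(1+\Lambda)}$. We move the path to the broken line through $0$, $(1\pm i)\eta$, $\Lambda\pm i\eta$ and $\Lambda$, which lies in $\mathcal D\cup\{0\}$. Write $y=|\im\lambda|$. By \eqref{Phibound}, $\|f_0\|_{L^2}\le Ca\|f\|$ and $a\le\tau/2$, the norm of the integrand in $H^1(B_b)$ is at most
\begin{equation}\label{integrand}
C_b\,\kappa(a)|p(\lambda)|\,|\lambda|^{n-2+j}\ell(\lambda)^2(1+\tau|\lambda|)e^{2C_0|\lambda|}e^{-\tau y/2}\|f\|.
\end{equation}
We have $|p|\le e^L$ for $y\le1$. On the horizontal segment we use $e^{-\tau\eta/2}\le C(\tau\eta)^{-n-4}$. On the vertical segment, Lemma \ref{filter} (ii) and the Schwarz lemma give $|p|\le e^Ly^{n+4}$. So these two segments contribute at most $C_b\kappa(a)e^{C_1\Lambda}\tau^{-n-3}\|f\|$, where $C_1$ depends only on $C_0$ and $n$.

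On the first segment we have $|\lambda|=\sqrt2\,y\le1/2$, and
\begin{equation}\label{logs}
\frac1{\log(1/|\lambda|)}\le\frac{C(1+|\log\tau y|)}{\log\tau},\qquad
\Bigl|\frac1{\log\lambda}+\frac1{\log\tau}\Bigr|\le\frac{C(1+|\log\tau y|)^2}{(\log\tau)^2}.
\end{equation}
Integrating \eqref{integrand} in the variable $\tau y$, we obtain \eqref{low1}.

For \eqref{low2}, note that $p=1+O(|\lambda|)$ uniformly in $N$, again by the Schwarz lemma. By \eqref{Phiasym} and \eqref{logs}, on the first segment
$$
p\Psi_\pm=\frac{|S^{n-1}|}{2(2\pi)^n}\lambda^{n-2}\nu(1/\tau)^2\Bigl(\mp i\,m(f)h+O\Bigl(\frac{(1+|\log\tau y|)^3}{\log\tau}\|f\|\Bigr)\Bigr).
$$
The remainder contributes $O(\tau^{-j}\alpha(\tau)\|f\|/\log\tau)$. In the main term we extend the segment to a half line, at a cost $O(e^{-\tau\eta/2}\|f\|)$. The integral of $e^{\pm i\tau\lambda}\lambda^{n-2}$ over this half line is $(n-2)!\,(\pm i/\tau)^{n-1}$. Hence the main term equals $c_nm(f)\nu(1/\tau)^2(\pa_\tau^j\tau^{1-n})h$. Finally, $\nu(1/\tau)^2\pa_\tau^j\tau^{1-n}=\alpha^{(j)}(\tau)(1+O(1/\log\tau))$.
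\end{proof}

The next lemma computes the error for a solution which varies slowly near the obstacle. For an open set $Y\subset\R^n$ with bounded complement, put $\mathfrak c(Y)=\int_Y|\nabla h|^2dx$ if $n\ge4$, and $\mathfrak c(Y)=2\pi$ if $n=2$. Then $\mathfrak c(Y)>0$ and $\mathfrak c(\R^n)=\mathfrak c(\Omega)=\mathfrak c$.

\begin{lemma}\label{slow}
Let $t\ge3$, $m_0\in\mathbf C$ and $B\ge0$. Suppose that a finite energy solution $u$ of \eqref{eq} satisfies
$$
\|\pa_\tau^j(u-m_0\alpha h)(\tau)\|_{H^1(B_2)}\le B\tau^{-j}\alpha(\tau)\qquad(\tau\ge t,\ j\le2).
$$
Then the corresponding error satisfies
$$
\Bigl|\|\vec w(t)\|_Y-|m_0|\sqrt{\mathfrak c(Y)}\,\rho(t)\Bigr|\le C_Y\Bigl(B+\frac{|m_0|}{\sqrt{\log t}}\Bigr)\rho(t).
$$
\end{lemma}

\begin{proof}
Put $F=[\Delta,\chi]u$ and $B'=B+|m_0|$. The norm of $\pa_\tau^j\widehat F(\tau)$ in $L^2\cap L^\infty$ is at most $CB'\tau^{-j}\alpha(\tau)$. We have $(\pa_t^2-\Delta)((1-\chi)u)=F$ in the whole space, and $\|\chi\vec u(\tau)\|\to0$. Duhamel's formula therefore gives $\vec w(t)=\chi\vec u(t)+\vec V(t)$, where
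\begin{equation}\label{adv}
V(t)=\int_t^\infty\frac{\sin((\tau-t)\sqrt{-\Delta})}{\sqrt{-\Delta}}F(\tau)\,d\tau.
\end{equation}
Put $I_\pm(\xi)=\int_t^\infty e^{\pm i(\tau-t)|\xi|}\widehat F(\tau,\xi)\,d\tau$. Then $|\xi|\widehat V=(I_+-I_-)/2i$ and $\pa_t\widehat V=-(I_++I_-)/2$.

For $|\xi|<1/t$ we split the integral at $\tau=1/|\xi|$ and integrate by parts in the unbounded piece. Since $(2+\tau)\alpha(\tau)$ decreases, we get
$$
|I_\pm|\le CB't\alpha(t)\bigl(1+|\log(t|\xi|)|\bigr).
$$
The $L^2$ norm over this region is at most $CB't^{1-n/2}\alpha(t)$. For $|\xi|>1/t$, two integrations by parts give
$$
\Bigl|I_\pm\mp\frac{i\widehat F(t)}{|\xi|}\Bigr|\le\frac1{|\xi|^2}\Bigl(|\pa_\tau\widehat F(t)|+\int_t^\infty|\pa_\tau^2\widehat F|\,d\tau\Bigr).
$$
The expression in parentheses is $O(B'\alpha(t)/t)$ in $L^2\cap L^\infty$. So the $L^2$ norm of the right side over $|\xi|>1/t$ is $O(B'\alpha(t))$ if $n=2$, and $O(B'\alpha(t)t^{-1}\sqrt{\log t})$ if $n\ge4$.

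Let $\mathcal G_t$ be the Fourier multiplier with symbol $|\xi|^{-2}1_{\{|\xi|>1/t\}}$. We have shown that
$$
\|\vec V(t)-(\mathcal G_tF(t),0)\|\le CB'\rho(t)/\sqrt{\log t}.
$$
For $\psi$ supported in $B_2$ we have $\alpha(t)\|\nabla\mathcal G_t\psi\|_{L^2}\le C\rho(t)\|\psi\|_{L^2}$. So we may replace $u(t)$ by $m_0\alpha(t)h$. Up to an error allowed by the statement, $\vec w(t)$ then equals
$$
m_0\alpha(t)\bigl(\chi h+\mathcal G_tH,\,0\bigr),\qquad H=[\Delta,\chi]h=-\Delta((1-\chi)h).
$$

If $n\ge4$, then $(-\Delta)^{-1}H=(1-\chi)h-1$. Hence $\chi h+\mathcal G_tH=h-1+O(t^{-1})$ in $\dot H^1$, and the lemma follows. If $n=2$, then $\widehat H(\xi)=-2\pi+O(|\xi|)$, so
$$
\|\nabla\mathcal G_tH\|_{L^2}^2=2\pi\log t+O(1).
$$
On a bounded set the $L^2$ norm of $\nabla\mathcal G_tH$ is $O(1)$, because $|\xi|^{-1}\widehat H\in L^1+L^2$. The lemma follows in this case too.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{Smain}

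We fix $L=\max(1,8\pi nC_1/\log2)$. This determines $T$ and $R$ in terms of $\Ob$ alone. For large $t$ we choose $N=\lceil n\log_2t\rceil$. Then $N\ge n+4$, $\Lambda\ge1$, and
$$
e^{C_1\Lambda}\le t,\qquad 2^{-N}\le t^{-n},\qquad t^{n/2}4^{-N}\le t^{-n}.
$$
So for $\tau\ge t$ the terms containing $e^{C_1\Lambda}$ in Lemma \ref{low} are absorbed by the others. By Lemma \ref{filter} (iii),
\begin{equation}\label{split}
\|f-Pf-p^\flat(A)f\|\le t^{-n}\|f\|.
\end{equation}

We prove \eqref{evenup}. Since $D(t)\le2\|f\|$, we may assume that $t$ is large. Decompose $f$ as in Lemma \ref{dyadic}. Dropping $f'$ changes $D$ and $e_R$ by at most $2\|f'\|$, so we may replace $f$ by $\sum_af^a$, which is supported in $B_{t/4}$. The contribution of $Pf$ is bounded by \eqref{highup}. By \eqref{low1} and Lemma \ref{slow} with $m_0=0$,
$$
\|(I-W)U(t)p^\flat(A)f\|\le C\rho(t)\sum_a\kappa(a)\|f^a\|.
$$
Lemma \ref{dyadic} and \eqref{split} now give \eqref{evenup}.

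For \eqref{evenlow} we may assume that $t+r$ is large. We choose $N$ and decompose $f$ with $t+r$ in place of $t$, and again drop $f'$. The contribution of $Pf$ is bounded by \eqref{highlow}. For $s\ge t+r$, \eqref{low1} gives
$$
\|U(s)p^\flat(A)f\|_{B_b}\le C\rho(t+r)\sum_a\kappa(a)\|f^a\|,
$$
and we conclude as before.

It remains to prove \eqref{floor}. Let $f$ have compact support, and let $Y=\{|x|>L+1\}$. We apply Lemma \ref{slow} to $u^\flat$ with $m_0=c_nm(f)$ and $B=C_f/\log t$, as \eqref{low2} permits. With \eqref{split} this gives
\begin{equation}\label{lowfloor}
\|(I-W)p(A)U(t)f\|_Y=\bigl(|c_nm(f)|\sqrt{\mathfrak c(Y)}+o(1)\bigr)\rho(t).
\end{equation}
On the other hand,
$$
(I-W)p(A)U(t)f=p(A_0)\vec w(t)+\int_{-L}^L\theta(\tau)M(\tau)U(t)f\,d\tau,
$$
and the integral has no energy in $Y$. Choose $g\in\E_0$ with $g=\vec w(t)$ for $|x|>1$ and $\|g\|\le CD(t,1)$. To obtain $g_0$, subtract from $w(t)$ its mean over $B_2\setminus B_1$, extend into $B_1$, and add the mean again. By the finite speed of propagation, $p(A_0)(\vec w(t)-g)$ has no energy in $Y$. Hence the left side of \eqref{lowfloor} is at most $\|p(A_0)g\|\le CD(t,1)$. This completes the proof. \qed

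\section{Proof of Theorem \ref{even}}\label{Seven}

We begin with the upper bound in (i). Let $t$ be large, and let $L$ and $N$ be as in Section \ref{Smain}. By \eqref{evenup}, \eqref{low1}, \eqref{split} and Lemma \ref{dyadic}, it suffices to show that
\begin{equation}\label{claim}
\|U(t)Pf\|_{B_R}\le C\kappa(a)\alpha(t)\|f\|
\end{equation}
for $f\in\E$ supported in $B_a$, $4\le a\le t/4$.

Let $v$ be the free wave with data $P_0f$. We take the representative for which $v(\tau)$ is supported in $B_{a+L+\tau}$; it tends to zero locally as $\tau\to\infty$. Put $\tau_0=a+R+12L\le t/2$. For $0\le\tau\le\tau_0$, the support property and integration along rays give
$$
\|v(\tau)\|_{H^1(B_2)}\le C\sqrt{\log a}\,\|f\|.
$$
For $\tau\ge\tau_0$, Lemma \ref{Huy} and $v=-\int_\tau^\infty\pa_\tau v$ give $\|\vec v(\tau)\|_{\Hi^0(B_R)}\le Ct^{-n}\|f\|$. Also $Pf-(1-\chi)\vec v(0)$ belongs to $\E$, is supported in $B_{L+1}$, and has norm at most $C\sqrt{\log a}\,\|f\|$. We apply Lemma \ref{known} (ii) to these data and to the integrand in \eqref{Duh}. Since $\alpha$ is integrable, we obtain
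$$
\|U(t)Pf\|_{B_R}\le C\bigl(a\sqrt{\log a}\,\alpha(t)+t^{-n}\bigr)\|f\|,
$$
which implies \eqref{claim}.

Now let $f\in X_a^\infty$. By Lemma \ref{known} (ii), $\Phi$ is polynomially bounded in a half strip. Green's formula gives
$$
\lambda^{2l}\int f_j\,\overline{\Phi(\bar\lambda,\omega)}\,dx=\int(-\Delta)^lf_j\,\overline{\Phi(\bar\lambda,\omega)}\,dx
$$
for all $l$, so $\Psi_\pm$ decreases rapidly in this half strip. We can therefore repeat the proof of \eqref{low2} with $p=1$, $\Lambda=\infty$ and a fixed small $\eta$. The horizontal half lines contribute $O(e^{-\eta\tau})$. Thus, for $\tau\ge0$ and all $j$, $l$ and $b$,
\begin{equation}\label{locasym}
\|\pa_\tau^j(u-c_nm(f)\alpha h)(\tau)\|_{H^l(\Omega\cap B_b)}\le\frac{C\alpha(\tau)}{(2+\tau)^j\log(2+\tau)}.
\end{equation}
Here the cases $l>1$ follow from $l=1$ by elliptic regularity, since $\Delta(u-c_nm(f)\alpha h)=\pa_\tau^2u$. Lemma \ref{slow} now gives \eqref{limit} for $f\in X_a^\infty$. If $\sigma>n-1$, then $\rho_\sigma\le C\rho$, and $m$ is continuous on $\E^\sigma$. So \eqref{limit} extends to $\E^\sigma$ by density and the upper bound. This proves (i).

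For (ii) we write $w=\chi u+V$ with $V$ as in \eqref{adv}; this fixes the additive constant when $n=2$. By \eqref{locasym}, $\chi u$ satisfies \eqref{point}. The formula for the fundamental solution in even dimensions gives
\begin{gather*}
V(t,x)=(2\pi)^{-n/2}\int_{B_2}\bigl[(-r^{-1}\pa_r)^{n/2-1}Z\bigr](t,|x-y|,y)\,dy,\\
Z(t,r,y)=\int_0^\infty F(t+r\cosh\vartheta,y)\,d\vartheta.
\end{gather*}
Since $(2+\tau)\alpha(\tau)$ decreases, \eqref{locasym} yields
\begin{equation}\label{Z}
|r^l\pa_r^l\pa_t^j\pa_y^\beta Z|\le\frac{C\alpha(t+r)}{(2+t+r)^j}\int_0^\infty\frac{(2+t+r)(r\cosh\vartheta)^l}{(2+t+r\cosh\vartheta)^{l+1}}\,d\vartheta.
\end{equation}
The last integral is bounded if $l\ge1$, and is at most $C\log(2+(2+t)/r)$ if $l=0$. For $|x|\ge3$ we let all derivatives in $x$ act through $r=|x-y|$. For $|x|\le3$ we first change the variable $y$ to $x-y$ and let all but one of them act on $F$; the resulting singularity is at most $r^{1-n}$, which is integrable. In both cases a term with $l=0$ occurs only if $n=2$ and $\beta=0$. This proves \eqref{point}.

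Finally, $f_{+,j}(x)=-\pa_t^jV(0,x)$ for large $|x|$. The estimate \eqref{Z} holds for $F-c_nm(f)\alpha H$ with $\alpha(\tau)/\log(2+\tau)$ in place of $\alpha(\tau)$. So in computing the limit \eqref{tail} we may replace $F$ by $c_nm(f)\alpha H$. We have $\int H\,dx=-\mathfrak c$. For each $l$ and $s\ge1$,
$$
\lim_{r\to\infty}r^l\alpha^{(l)}(rs)/\alpha(r)=\pa_s^ls^{1-n},
$$
and the quotient is $O(s^{-1-l})$ uniformly in $r\ge1$. By dominated convergence, the limit can thus be computed as for the pure power $\tau^{1-n}$. This gives \eqref{tail} with
$$
b_{n,j}=\frac{c_n(1-n)^j}{(2\pi)^{n/2}}\prod_{l=0}^{n/2-2}(n-1+j+2l)\int_0^\infty(\cosh\vartheta)^{1-n-j}d\vartheta\ne0,
$$
where the empty product is $1$. This completes the proof. \qed

\medskip
For $f\in X_a^\infty$, the proofs of \eqref{limit}, \eqref{point} and \eqref{tail} used the non-trapping condition only through a polynomial bound for $\Res(\lambda)$ in a half strip. By \cite{Vac}, these conclusions therefore also hold outside finitely many strictly convex planar obstacles satisfying Ikawa's no-eclipse condition.

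\end{document}
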